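\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\supp}{\mathrm{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\yes}{\mathtt{yes}}
\newcommand{\no}{\mathtt{no}}

\begin{document}
\title{A Short Proof of the Hardness of Cheap Talk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a \emph{cheap talk} game, an informed \emph{sender} sends a costless message to a \emph{receiver}, whose action determines both players' utilities. Babichenko, Talgam-Cohen, Xu and Zabarnyi proved that, for utilities in $[0,1]$, it is NP-hard to approximate the sender-optimal equilibrium within some small additive constant.

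We give a short proof of their theorem by a direct reduction from vertex cover. The game is specified by two small tables, and the only outside fact we use is that vertex cover is NP-complete. The proof works for every additive constant below $1$, which is best possible.
\end{abstract}

\section{Introduction}
\label{sec:intro}
How hard is it to find the best way to advise a decision maker who knows that the adviser may lie? The standard model for such advice is the \emph{cheap talk} game of Crawford and Sobel~\cite{CS82}. If the adviser can commit to her messages in advance, one obtains \emph{Bayesian persuasion}~\cite{KG11}, where an explicitly given instance is solved by a linear program. Babichenko, Talgam-Cohen, Xu and Zabarnyi~\cite{BTXZ} showed that without commitment even approximation is NP-hard. Their proof has several stages, starts from a gap version of 3SAT, and gives the additive constant $1/113792$. \emph{The purpose of this note is to prove their theorem by an elementary argument that can be checked in one sitting.}

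\subsection{Our Model and Results}
We work in the model of~\cite{BTXZ}. There are finitely many states and actions, the utilities are listed explicitly, and both the sender (she) and the receiver (he) may randomize. The objective is the sender's expected utility at equilibrium.

We prove that for \emph{every} constant $c<1$, it is NP-hard to compute an equilibrium within an additive $c$ of the optimum (Theorem~\ref{thm:main}). This contains the main theorem of~\cite[Theorem~3.1]{BTXZ}. It also answers the question, raised there, of the tight constant: any equilibrium is within $1$ of the optimum, and the uninformative \emph{babbling} equilibrium is easy to compute. The same games show that it is hard to approximate within any constant factor, to approximate the optimal welfare, and to decide whether the sender can do better than babbling (Corollary~\ref{cor:more}).

\subsection{Our Techniques}
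The proof in~\cite{BTXZ} transfers the inapproximability of $4$-regular 3SAT~\cite{BKS03}, which rests on the PCP theorem, to a new problem about partial assignments. It then uses a geometric construction to make the receiver single out a prescribed list of posteriors, and two exchange arguments to determine the structure of sender-optimal equilibria. We keep one of its ideas: the receiver is given actions that hurt the sender and that he takes when his posterior has the wrong form. None of the stages above is needed.

Given a graph and an integer $k$, our receiver can name a vertex or an edge. Suppose that some signal leads him to name a vertex, and consider the vertex states in which this signal is sent. Each player's incentives impose one condition on this set.
\begin{enumerate}
\item \emph{The set is a vertex cover.} Otherwise the receiver would rather name an edge that it misses.
\item \emph{The set has at most $k$ elements.} In a vertex state the sender gets $1$ if her own vertex is named, and she can secure $1/k$ through another signal. At most $k$ vertices can be named often enough to match this.
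\end{enumerate}
The gap comes from one more state, which carries almost all of the prior and in which the sender is paid whenever any vertex is named.

\subsection{Related Literature}
\textbf{Complexity of cheap talk.} The closest work is~\cite{BTXZ}, and we know of no other proof of its hardness theorem. That paper also gives efficient algorithms for a constant number of states and for two actions. Recent hardness results for neighboring models concern the design of payments~\cite{Gef26} and of short protocols between players with common interests~\cite{BEHR26}.

\vspace{2mm}
\noindent\textbf{Optimal Nash equilibria.} Two of our devices have precedents in bimatrix games. Gilboa and Zemel~\cite{GZ89} reduce from clique and set cover, using payoffs that tie the size of a set to the probabilities in a mixed strategy; our counting argument is of this kind. Conitzer and Sandholm~\cite{CS08} obtain inapproximability without the PCP theorem from games that always have a poor equilibrium, and have a good one only if a formula is satisfiable. For us, babbling is the poor equilibrium.

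\vspace{2mm}
\noindent\textbf{Persuasion with few signals.} Dughmi, Kempe and Qiang~\cite{DKQ16} also use a game in which the receiver names a vertex or a (hyper)edge and the sender wants him to name a vertex. Their sender can commit, and their hardness comes from a limit on the number of signals. There is no such limit here.

\subsection{Paper Organization}
Section~\ref{sec:model} recalls the model. Section~\ref{sec:hard} contains the results and their complete proofs. Section~\ref{sec:discussion} comments on the scope of the reduction.

\section{The Model}
\label{sec:model}
\paragraph{Normal form games.}
A game $\langle A,\Omega,\mu,u_S,u_R\rangle$ consists of a finite set $A$ of actions, a finite set $\Omega$ of states, a prior $\mu\in\Delta(\Omega)$, and utilities $u_S,u_R:\Omega\times A\to\mathbb{Q}$. The sender observes $\omega\sim\mu$ and sends a signal from a countable set $\Sigma$ with $|\Sigma|\ge|\Omega|$. The receiver sees only the signal and chooses an action. Inputs and outputs of algorithms are explicit lists of rational numbers.

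\paragraph{Strategies and beliefs.}
The sender's strategy is a map $\pi:\Omega\to\Delta(\Sigma)$, and the receiver's is a map $s:\Sigma\to\Delta(A)$. We write $s(a\mid\sigma)$ for the probability of action $a$ after signal $\sigma$. A signal is \emph{used} if it is sent with positive probability. A used signal $\sigma$ induces a posterior $p_\sigma\in\Delta(\Omega)$, whose support consists of the states in which $\sigma$ is sent with positive probability. By the law of total probability, the posteriors average to the prior: $\mathbb{E}_\sigma[p_\sigma]=\mu$.

\begin{definition}
The pair $(\pi,s)$ is a \emph{cheap talk equilibrium} if:
\begin{itemize}
\item in every state, each signal sent with positive probability maximizes the sender's expected utility against $s$ among the used signals;
\item after every used signal $\sigma$, each action played with positive probability maximizes the receiver's expected utility under $p_\sigma$.
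\end{itemize}
\end{definition}

As in~\cite{BTXZ}, the receiver treats an unused signal like some used one, so unused signals play no role. A \emph{babbling equilibrium} uses a single signal, after which the receiver best responds to the prior.

\section{The Hardness of Cheap Talk}
\label{sec:hard}
Let $\mathrm{OPT}$ be the sender's best expected utility at an equilibrium. An equilibrium is \emph{$c$-sender-optimal} in the additive sense if it gives her at least $\mathrm{OPT}-c$, and in the multiplicative sense if it gives her at least $c\cdot\mathrm{OPT}$.

\begin{theorem}\label{thm:main}
For every constant $0<c<1$, computing an equilibrium that is $c$-sender-optimal in the additive sense is NP-hard for normal form cheap talk games with all utilities in $[0,1]$.
\end{theorem}

\begin{corollary}\label{cor:more}
For every constant $0<c<1$, the following are NP-hard for the same class of games:
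\begin{enumerate}
\item[(i)] computing an equilibrium that is $c$-sender-optimal in the multiplicative sense;
\item[(ii)] deciding whether some equilibrium is better for the sender than babbling;
\item[(iii)] computing an equilibrium whose expected welfare $u_S+u_R$ is within an additive $c$, or within a factor $c$, of the best equilibrium welfare.
\end{enumerate}
\end{corollary}

We reduce from \texttt{Vertex-Cover}: given a graph $G=(V,E)$ and an integer $1\le k\le|V|$, decide whether some set of at most $k$ vertices meets every edge. This problem is NP-complete~\cite{Karp72}. We may assume that $E\neq\emptyset$ and, after adding isolated vertices, that $n:=|V|\ge 2k+2$.

\begin{proposition}\label{pro:reduction}
Fix a rational $0<\eps\le\frac12$. From such a pair $(G,k)$ one can construct in polynomial time a game with utilities in $[0,1]$ in which babbling gives the sender $\eps/k$, and:
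\begin{enumerate}
\item[(a)] if $G$ has no vertex cover of size at most $k$, every equilibrium gives her exactly $\eps/k$;
\item[(b)] if $G$ has one, some equilibrium gives her $1-\eps+\eps/k$.
\end{enumerate}
\end{proposition}

We first derive the results from the proposition, and then prove it in Subsection~\ref{sub:reduction}.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:more}]
Fix a rational $\eps>0$ with $3\eps<\min\{c,1-c\}$. Then $1-\eps-c$ and $c(1-\eps)$ both exceed $2\eps$. So in case~(b) a $c$-sender-optimal equilibrium, in either sense, gives the sender more than $2\eps$, while in case~(a) it gives her at most $\eps$. Evaluating her utility therefore decides \texttt{Vertex-Cover}. This proves the theorem and~(i), and (ii) is immediate from the proposition.

For~(iii), multiply $u_R$ by $\eps$, which does not change the equilibria. The best welfare is then at most $2\eps$ in case~(a) and at least $1-\eps$ in case~(b), and the same comparison applies.
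\end{proof}

\subsection{Proof of Proposition~\ref{pro:reduction}: The Reduction}
\label{sub:reduction}

\subsubsection*{Step 1: Constructing the Game}
The states are the vertices of $G$, each with prior probability $\eps/n$, and one more state $\star$, with prior probability $1-\eps$. The receiver has a \emph{vertex action} $a_v$ for each $v\in V$ and an \emph{edge action} $a_e$ for each $e\in E$. Put $\delta:=\frac{\eps}{(1-\eps)n}\in(0,1]$. The utilities are as follows, where $w$ ranges over $V$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
$u_S$ & $a_v$ & $a_e$\\ \hline
$\star$ & $1$ & $0$\\ \hline
$w$ & $1$ if $w=v$, else $0$ & $1/k$\\ \hline
\end{tabular}
\hspace{8mm}
\begin{tabular}{|c|c|c|}
\hline
$u_R$ & $a_v$ & $a_e$\\ \hline
$\star$ & $0$ & $\delta$\\ \hline
$w$ & $0$ & $-k$ if $w\in e$, else $1$\\ \hline
\end{tabular}
\end{center}

Replacing $u_R$ by $(u_R+k)/(k+1)$ puts it in $[0,1]$ without changing the equilibria, so we may analyze the tables as written.

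Vertex actions are always worth $0$ to the receiver. For edge actions, note that $\mu(\star)\,\delta=\eps/n$. Hence, for $T\subseteq V$, if he learns only that the state lies in $T\cup\{\star\}$, his expected utility from $a_e$ is a positive multiple of
\begin{equation}\label{eq:edge}
1+|T\setminus e|-k\,|T\cap e|.
\end{equation}
For $T=V$ this equals $n-1-2k>0$. Thus:
\begin{equation}\label{eq:prior}
\text{under the prior, every edge action has positive expected utility for the receiver.}
\end{equation}
Whenever only edge actions are played, the sender's expected utility is $\eps/k$. By~\eqref{eq:prior}, this is the case under babbling.

\subsubsection*{Step 2: Bounding the Sender's Utility from Above}
To prove~(a), it suffices to extract a vertex cover of size at most $k$ from any equilibrium $(\pi,s)$ in which a vertex action is played with positive probability. So let $\sigma$ be a used signal with
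\[
q:=\sum_{v\in V}s(a_v\mid\sigma)>0,
\qquad\text{and let}\qquad
C:=V\cap\supp(p_\sigma).
\]

\emph{The set $C$ is a vertex cover.} If an edge $e$ misses $C$, then $a_e$ gives the receiver positive utility in every state of $\supp(p_\sigma)$. No vertex action is then a best response to $p_\sigma$, contradicting $q>0$.

\emph{The set $C$ has at most $k$ elements.} The posteriors average to the prior, so by~\eqref{eq:prior} there is a used signal $\tau$ after which some edge action has positive expected utility for the receiver. He plays only edge actions after $\tau$, so sending $\tau$ gives the sender $1/k$ in every vertex state. In a state $w\in C$ she sends $\sigma$ with positive probability, so $\sigma$ is at least as good for her as $\tau$:
\[
s(a_w\mid\sigma)+\frac{1-q}{k}\ \ge\ \frac1k,
\qquad\text{that is,}\qquad
s(a_w\mid\sigma)\ \ge\ \frac qk.
\]
Summing over $w\in C$ gives $q\ge|C|\,q/k$, and hence $|C|\le k$.

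\subsubsection*{Step 3: Constructing a Good Equilibrium}
To prove~(b), let $C$ be a vertex cover, enlarged if necessary to have exactly $k$ elements. The sender sends $\yes$ in the states of $C\cup\{\star\}$ and $\no$ in the others. After $\yes$, the receiver plays $a_v$ for a uniformly random $v\in C$. After $\no$, he plays an edge action that is best for him among the edge actions.

\emph{The receiver best responds.} For $T=C$, expression~\eqref{eq:edge} is at most $1+(k-1)-k=0$ for every edge $e$. So vertex actions are optimal after $\yes$. The prior is an average of $p_{\yes}$ and $p_{\no}$, so by~\eqref{eq:prior} every edge action has positive expected utility after $\no$. His best edge action is therefore optimal there.

\emph{The sender best responds.} Her utilities from $(\yes,\no)$ are $(1,0)$ in state $\star$, $(\frac1k,\frac1k)$ in the states of $C$, and $(0,\frac1k)$ in the states of $V\setminus C$. In each case the prescribed signal is optimal.

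She gets $1$ in state $\star$ and $1/k$ in every other state, for an expected utility of $1-\eps+\eps/k$.\qed

\section{Discussion}
\label{sec:discussion}
\paragraph{Uniform priors.}
The hard instances in~\cite{BTXZ} have a uniform prior, and ours can be given one too. Take $\eps=1/K$ for a large enough integer constant $K$, and split $\star$ into $(K-1)n$ identical states of probability $\eps/n$ each, keeping $\delta$ as it is. The proof is unchanged, with $\{\star\}$ read as the set of these copies.

\paragraph{Limits of the reduction.}
Our games have $|V|+|E|$ actions, so they leave open the question from~\cite{BTXZ} about a constant number of actions. The analysis concerns exact equilibria, as does the original theorem. We do not address approximate equilibria, or the separate hardness result of~\cite{BTXZ} for the receiver's utility.

\end{document}
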